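# A short classification of uniquely compatible transfer systems, for every finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazur, Osorno, Roitzheim, Santhanam, Van Niel and Zapata Castro determined the $C_{p^rq^s}$-transfer systems that are compatible only with their saturated hull and the complete transfer system. We prove their theorem in about a page, starting from the definitions. One explicit formula replaces their closure algorithm and their case analysis. The proof works for every finite group $G$: a transfer system has this property if and only if the smallest subgroup that transfers to $G$ is trivial or has prime order.

## 1. Introduction

### Definitions

Let $G$ be a finite group, with trivial subgroup $e$. A *transfer system* is a reflexive, transitive, conjugation-invariant relation $\to$ on the subgroups of $G$ that refines inclusion and is closed under *restriction*:
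$$K\to H \text{ and } L\le H \quad\Longrightarrow\quad K\cap L\to L .$$
Its *components* are those of the underlying undirected graph. It is *saturated* if $L\to H$ and $L\le K\le H$ imply $K\to H$. We write $\operatorname{Hull}(T)$ for the smallest saturated transfer system containing $T$, and $T_c$ for the *complete* transfer system, which consists of all inclusions.

Fix a transfer system $T$. Undecorated arrows always belong to $T$, and $\to_U$ denotes an arrow of another transfer system $U$. The pair $(T,U)$ is *compatible* ([3], [4, Definition 4.6]) if $T\subseteq U$ and
$$B\to A,\quad C\le A,\quad B\cap C\to_U B \quad\Longrightarrow\quad C\to_U A. \tag{C}$$
We then call $U$ a *partner* of $T$. Clearly $T_c$ is a partner. Following [8], we call $T$ *lesser simply paired* if it has no partners other than $\operatorname{Hull}(T)$ and $T_c$.

### Previous results

The two main results of Mazur, Osorno, Roitzheim, Santhanam, Van Niel and Zapata Castro are as follows.

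**Theorem A** ([8]).

1. *For any finite group $G$, we have $\operatorname{Hull}(T)=T_c$ if and only if $T$ is connected. In this case $T$ has exactly one partner.*
2. *Let $G=C_{p^rq^s}$, where $p$ and $q$ are distinct primes. Then $\operatorname{Hull}(T)$ and $T_c$ are distinct and are the only partners of $T$ if and only if $T$ has two components and the component of $e$ is either $\{e,C_p,\dots,C_{p^r}\}$ or $\{e,C_q,\dots,C_{q^s}\}$.*

The proof in [8] is the only earlier proof of part 2 that I know. Before it, Hill, Meng and Li [6] characterized and counted the compatible pairs for $C_{p^n}$. Since then, Klanderman, Lewis, Monson, Shibata and Van Niel [7] have tabulated the lesser simply paired systems for several non-abelian groups with small subgroup lattices. DeMark, Hill, Kamel, Niu, Stoeckl, Van Niel and Yan [5] treat the opposite problem of finding the largest $T$ for a given $U$.

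### What is new

We deduce Theorem A from the following stronger statement, which to my knowledge is new.

**Theorem B.** *Let $T$ be a transfer system on any finite group $G$, and let $N$ be the smallest subgroup with $N\to G$. Then $\operatorname{Hull}(T)$ is a partner of $T$, and the following hold.*

1. *If $N=e$, then $\operatorname{Hull}(T)=T_c$, and this is the only partner.*
2. *If $|N|$ is prime, then $\operatorname{Hull}(T)\ne T_c$, and these are the only partners.*
3. *If $|N|$ is composite, then some partner lies strictly between $\operatorname{Hull}(T)$ and $T_c$.*

The new ingredient is the formula for the partner $T_1$ below.

The function $m$ in that formula is Hill's *characteristic function*. Its basic properties and its relation to the saturated hull appear in Bao et al. [1, §2]. The subgroup $N$ is the *minimal fibrant* element of [2], and smallest vertices of components are also used in [8]. We reprove the few facts about $m$ that we need, so the argument depends on none of the references.

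## 2. The proofs

If $K\to H$ and $L\to H$, then $K\cap L\to L\to H$. So for each $H$ there is a smallest subgroup $m(H)$ with $m(H)\to H$, and $N=m(G)$. The function $m$ commutes with conjugation, because $T$ is conjugation-invariant. It also satisfies
$$L\le H\quad\Longrightarrow\quad m(L)\le m(H), \tag{1}$$
$$m(H)\le K\le H\quad\Longrightarrow\quad m(K)=m(H). \tag{2}$$
Indeed, (1) holds because $m(H)\cap L\to L$. For (2), the arrows $m(m(H))\to m(H)\to H$ show that $m(m(H))=m(H)$, and we apply (1) to $m(H)\le K\le H$. In particular, $K\to H$ implies $m(K)=m(H)$.

Taking $(A,B,C)=(H,m(H),K)$ in (C) shows that every partner $U$ satisfies
$$K\le H \text{ and } K\cap m(H)\to_U m(H)\quad\Longrightarrow\quad K\to_U H. \tag{3}$$

Define relations $T_0\subseteq T_1$ by declaring, for $K\le H$,
$$
\begin{aligned}
K\to_0 H &\iff K\cap m(H)=m(H),\\
K\to_1 H &\iff K\cap m(H)\in\{m(H),\,e\}.
\end{aligned}
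$$

**Lemma.** *Both $T_0$ and $T_1$ are partners of $T$. Moreover, $T_0=\operatorname{Hull}(T)$, and every partner contains $T_0$.*

*Proof.* Let $i\in\{0,1\}$. The relation $T_i$ contains $T$, so it is reflexive. It is conjugation-invariant because $m$ commutes with conjugation.

*Restriction.* Let $K\to_i H$ and $L\le H$. By (1), $m(L)\le L\cap m(H)$. So if $K$ contains $m(H)$, then $K\cap L$ contains $m(L)$. If $K$ meets $m(H)$ trivially, then $K\cap L$ meets $m(L)$ trivially. Hence $K\cap L\to_i L$.

*Transitivity.* Let $L\to_i K\to_i H$. If $m(H)\le K$, then $m(K)=m(H)$ by (2), so $L\to_i K$ and $L\to_i H$ are the same condition. Otherwise $i=1$ and $L\cap m(H)\le K\cap m(H)=e$, so $L\to_1 H$.

*Condition* (C). Let $B\to A$ and $C\le A$. Then $m(B)=m(A)$ and $(B\cap C)\cap m(B)=C\cap m(A)$. So $B\cap C\to_i B$ and $C\to_i A$ are the same condition.

Finally, $K\to_0 H$ means $m(H)\le K\le H$, so $T_0$ is saturated. Since $m(H)\to H$, every saturated transfer system containing $T$ contains $T_0$. Every partner contains $T_0$ by (3) and reflexivity. ∎

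**Proof of Theorem B.** By (1), $m(H)\le N$ for every $H$. So if $N=e$, then $T_0=T_c$, and part 1 follows from the Lemma.

Now let $N\ne e$. The inclusion $e\le G$ belongs to $T_1$ but not to $T_0$, so
$$T_0\subsetneq T_1\subseteq T_c .$$

If $|N|$ is composite, choose a subgroup $K$ with $e<K<N$. The inclusion $K\le G$ does not belong to $T_1$, so $T_1\ne T_c$. This proves part 3.

If $|N|$ is prime, let $U\ne T_0$ be a partner. Since $U\supseteq T_0$, it has an arrow $K\to_U H$ with $m(H)\not\le K$. The only subgroups of $N$ are $e$ and $N$, so $m(H)=N$ and $K\cap N=e$. Restricting this arrow to $N\le H$ gives $e\to_U N$. Thus $U$ contains every inclusion between subgroups of $N$. Since all values of $m$ are subgroups of $N$, (3) gives $U=T_c$. This proves part 2. ∎

**Proof of Theorem A.** The function $m$ is constant along arrows of $T$, and each $H$ is joined to $m(H)$. So the components of $T$ are the nonempty fibres of $m$. By (2), the component of $G$ is
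$$m^{-1}(N)=\{H: N\le H\}. \tag{4}$$
Hence $T$ is connected if and only if $N=e$, and part 1 follows from Theorem B.

Let $G=C_{p^rq^s}$ with $r,s\ge0$, and put $\mathcal P=\{e,C_p,\dots,C_{p^r}\}$. The subgroups outside $\mathcal P$ are exactly those that contain a subgroup of order $q$. By Theorem B and the symmetry between $p$ and $q$, it suffices to show that $|N|=q$ if and only if $T$ has two components, one of which is $\mathcal P$.

If $|N|=q$, then $m$ takes exactly the two values $e$ and $N$. So there are two components, namely (4) and its complement $\mathcal P$. Conversely, suppose there are two components and one is $\mathcal P$. Then $s\ge1$ and the other is $\{H:C_q\le H\}$. This component contains $G$, so (4) gives $N=C_q$. ∎

## 3. Remarks

**Consequences for other groups.** For any finite group, if $N$ is trivial or has prime order, then $m$ takes at most two values. So a transfer system with three or more components is never lesser simply paired. This extends [8, Theorem 4.7] from $C_{p^rq^s}$ to all finite groups.

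Also, $N$ is normal in $G$, since $m$ commutes with conjugation. So if $G$ has no normal subgroup of prime order, the lesser simply paired systems are exactly the connected ones. This applies, for example, to $A_4$ and to every non-abelian finite simple group.

**Comparison with the original proof.** The main work in [8] is to produce a third partner. The authors adjoin an arrow to $T$, take the partner that it generates, and show that this partner is not complete. Their argument uses:

- a four-step closure algorithm for the generated partner, with a proof of its correctness (Lemma 3.6);
- a lexicographic order on the subgroup grid and a classification of component shapes (Proposition 4.3, Corollary 4.5 and Proposition 4.10);
- separate analyses of the algorithm for three or more components, for thick rectangles, and for L-shapes (Theorem 4.7, Lemma 4.12 and Lemma 4.14).

Here all of these are replaced by the check that $T_1$ satisfies the axioms. Components, and the hypothesis $G=C_{p^rq^s}$, enter only when the condition "$|N|$ is prime" is translated into the language of [8].

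The two constructions are related. If a partner contains the inclusion $e\le G$, then it contains every inclusion $e\le m(H)$ by restriction, and so it contains $T_1$ by (3). Thus $T_1$ is the smallest partner containing $e\le G$, or equivalently $e\le N$. When $T$ has two components, it is therefore the partner generated in [8, Lemmas 4.12 and 4.14]. The simplification comes from writing this partner in closed form, which also shows that it works for any number of components and for any group.

## References

Numbering in [8] refers to the arXiv version.

1. L. Bao, C. Hazel, T. Karkos, A. Kessler, A. Nicolas, K. Ormsby, J. Park, C. Schleff and S. Tilton, *Transfer systems for rank two elementary Abelian groups: characteristic functions and matchstick games*, arXiv:2310.13835.
2. S. Balchin, E. MacBrough and K. Ormsby, *The combinatorics of $N_\infty$ operads for $C_{qp^n}$ and $D_{p^n}$*, arXiv:2209.06992.
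3. A. J. Blumberg and M. A. Hill, *Bi-incomplete Tambara functors*, in *Equivariant Topology and Derived Algebra*, London Math. Soc. Lecture Note Ser. 474, Cambridge University Press.
4. D. Chan, *Bi-incomplete Tambara functors as $\mathcal O$-commutative monoids*, Tunisian J. Math. 6 (2024).
5. D. DeMark, M. A. Hill, Y. Kamel, N. Niu, K. Stoeckl, D. Van Niel and G. Yan, *Maximal compatibility of disklike $G$-transfer systems*, arXiv:2604.00335.
6. M. A. Hill, J. Meng and N. Li, *Counting compatible indexing systems for $C_{p^n}$*, Orbita Math. 1 (2024), 37–58.
7. S. Klanderman, C. Lewis, H. Monson, K. Shibata and D. Van Niel, *Characterizing transfer systems for non-abelian groups*, arXiv:2511.13439.
8. K. Mazur, A. M. Osorno, C. Roitzheim, R. Santhanam, D. Van Niel and V. Zapata Castro, *Uniquely compatible transfer systems for cyclic groups of order $p^rq^s$*, arXiv:2401.13523.
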